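# Convergence to Individual Stability in Symmetric Fractional Hedonic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the dynamics of individual stability, an agent moves to a coalition she prefers whenever none of its members objects. Brandt, Bullinger, and Wilczynski asked whether this process converges from every initial partition in fractional hedonic games on unweighted undirected graphs. We prove that it does, within $O(n^3\log n)$ steps for $n$ agents. The potential counts acyclic orientations of the complement graph.

We then determine exactly which finite sets of valuations guarantee convergence in symmetric games, both from arbitrary partitions and from the singleton partition. Whenever convergence is guaranteed, it takes $O(n^3\log n)$ steps. For instance, two positive valuations $a<b$ guarantee convergence if and only if $b>2a$. Finally, with any three fixed non-negative valuations, deciding possible or guaranteed convergence is PSPACE-complete.

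## 1 Introduction

Groups in a social network are rarely designed by a planner. People move to groups in which a larger share of the members are their friends, and groups turn away applicants who would make them worse off. Fractional hedonic games (FHGs) model such preferences: an agent evaluates a coalition by her average valuation of its members [2]. The moves just described are the deviations underlying *individual stability* (IS) [4, 7]. A basic question is whether they eventually stop.

In symmetric additively separable games they do, because every deviation raises social welfare [4]. Averaging destroys this argument. Without the consent requirement, deviations in FHGs can cycle even on unweighted undirected graphs [3]. With consent, Brandt, Bullinger, and Wilczynski [6] constructed a weighted symmetric FHG that has no stable partition. For symmetric non-negative valuations, they proved that possible convergence is NP-hard and guaranteed convergence is coNP-hard. Zech and Bullinger [13] later obtained NP- and coNP-hardness for many other deviation rules.

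For unweighted undirected graphs, that is, *simple symmetric* FHGs, Brandt et al. proved convergence from the singleton partition. From that start, only cliques can form. They singled out arbitrary initial partitions as their main open case for guaranteed convergence. The difficulty is that an agent with no friend in her coalition admits anybody, so non-friends can be brought together again and again.

We solve this problem and locate the boundary of convergence among all symmetric FHGs. Call a set of numbers **sparse** if it has at most one element, or equals $\{a,b\}$ with $a<b$ and $2a<b$. Our results are the following.

- In simple symmetric FHGs, every sequence of IS deviations has length $O(n^3\log n)$. Some have length $\Omega(n^2)$.
- A finite valuation set $W$ guarantees convergence from every partition if and only if it is sparse after its minimum, if negative, is deleted. This covers games with friends, neutrals, and enemies, where $W=\{-1,0,1\}$.
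- The set $W$ guarantees convergence from the singleton partition if and only if its positive elements form a sparse set.
- If $W$ has three non-negative elements, both convergence problems are PSPACE-complete.

The closest precedent for our potential is the log-multinomial potential of Alimi et al. [1], for games in which agents care about the share of their own type. On complete multipartite graphs, theirs is the negative logarithm of ours, and both analyses bound the progress per step by integrality. On general graphs there are no types, and the consent requirement becomes essential. We exploit it through the chromatic polynomial at negative arguments, which was studied by Stanley [12].

Restricted valuation sets have been investigated for additively separable games [5, 8]. Our negative results use coalitions of immobile agents, as in [6], and follow the established approach of simulating computation by improvement dynamics [9, 11]. Two arguments are deferred to the appendix.

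## 2 Preliminaries and Model

### 2.1 Symmetric Fractional Hedonic Games

A *symmetric FHG* consists of a set $N$ of $n$ agents and a rational valuation $v(i,j)=v(j,i)$ for each pair of distinct agents. The utility of $i$ in a coalition $C\ni i$ is
$$u_i(C)=\frac1{|C|}\sum_{j\in C\setminus\{i\}}v(i,j).$$
The game is *over* $W$ if all valuations lie in $W$, and *simple* if it is over $\{0,1\}$. Throughout, $W$ is a fixed finite non-empty set of rationals, and asymptotic constants may depend on it.

### 2.2 Dynamics of Individually Stable Deviations

Let $\pi$ be a partition of $N$. In an *IS deviation*, an agent $i$ leaves her coalition $C$ for another $D\in\pi\cup\{\emptyset\}$, where $u_i(D\cup\{i\})>u_i(C)$ and every $j\in D$ *accepts* her, meaning $u_j(D\cup\{i\})\ge u_j(D)$. Since utilities are averages,
$$j\text{ accepts }i\iff v(i,j)\ge u_j(D).\tag{1}$$
A partition without IS deviations is *individually stable*. A sequence of IS deviations ending in such a partition is a *path to stability*. We study the two problems introduced in [6]. Each takes a game and an initial partition $\pi_0$ as input.

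- **∃-IS-Sequence:** Is there a path to stability from $\pi_0$?
- **∀-IS-Sequence:** Is every sequence of IS deviations from $\pi_0$ finite?

In the latter case, the dynamics *converges*.

We often normalize with respect to two numbers $a<b$. Define *weights* and two constants by
$$w(i,j)=\frac{v(i,j)-a}{b-a},\qquad \mu=\frac a{b-a},\qquad \lambda=\mu+1=\frac b{b-a}.$$
The *score* $\hat u_i=(u_i-a)/(b-a)$ and the *cost* $1-\hat u_i$ then satisfy
$$\hat u_i(C)=\frac{\sum_{j\in C\setminus\{i\}}w(i,j)-\mu}{|C|},\qquad 1-\hat u_i(C)=\frac{\lambda+\sum_{j\in C\setminus\{i\}}(1-w(i,j))}{|C|}.\tag{2}$$
Agents seek a higher score, or equivalently a lower cost. By (1), $j$ accepts $i$ if and only if $w(i,j)\ge\hat u_j(D)$.

## 3 Simple Symmetric Games

Fix $\lambda>0$. For a graph $H$ with $k$ vertices and chromatic polynomial $\chi_H$, put
$$P(H)=(-1)^k\chi_H(-\lambda),$$
with $P(H)=1$ if $k=0$. For $\lambda=1$, this is the number of acyclic orientations of $H$ [12]. The following properties are standard, and we include their proof.

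**Lemma 3.1.** *We have $\lambda^k\le P(H)\le\lambda(\lambda+1)\cdots(\lambda+k-1)$. For every vertex $i$,*
$$P(H)\ge(\deg_H(i)+\lambda)\,P(H-i),$$
*with equality if the neighbors of $i$ are pairwise adjacent.*

*Proof.* Deletion–contraction gives $P(H)=P(H-e)+P(H/e)$ for every edge $e$, where parallel edges are merged. An edgeless graph has value $\lambda^k$. By induction, $P$ is positive, so it increases when an edge is added. Comparison with the edgeless and the complete graph gives the first claim.

If $e$ is incident to $i$, then $H/e$ is $H-i$ with possibly some additional edges. Hence $P(H)\ge P(H-e)+P(H-i)$. Deleting the edges at $i$ one by one leaves a graph of value $\lambda P(H-i)$, which proves the inequality.

If the neighbors of $i$ form a clique, then $\chi_H(x)=(x-\deg_H(i))\chi_{H-i}(x)$, which gives equality. ∎

The inequality will apply whenever an agent leaves a coalition. Consent ensures that the equality applies whenever she joins one.

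**Theorem 3.2.** *In a simple symmetric FHG, every sequence of IS deviations, from any initial partition, has length at most $\frac14(n+1)^2\ln(n!)$.*

*Proof.* Call two agents *friends* if their valuation is $1$. Let $H$ be the graph of pairs that are not friends, take $\lambda=1$, and define
$$\Psi(\pi)=\prod_{C\in\pi}\frac{P(H[C])}{|C|!}.\tag{3}$$
By Lemma 3.1, $1/n!\le\Psi\le1$.

Suppose that $i$ deviates from $C$ to $D$, turning $\pi$ into $\pi'$. Put
$$s=|C|,\quad s'=|D|+1,\quad m=\deg_{H[C]}(i)+1,\quad m'=\deg_{H[D\cup\{i\}]}(i)+1.$$
Her utility rises from $1-m/s$ to $1-m'/s'$, so $m's<ms'$.

By (1), a member of $D$ who is not a friend of $i$ has no friend in $D$. The neighbors of $i$ in $H[D\cup\{i\}]$ are therefore pairwise adjacent. Lemma 3.1 yields
$$P(H[D\cup\{i\}])=m'P(H[D]),\qquad P(H[C])\ge m\,P(H[C\setminus\{i\}]).$$
Consequently,
$$\frac{\Psi(\pi')}{\Psi(\pi)}\le\frac{m's}{ms'}\le1-\frac1{ms'}\le1-\frac4{(n+1)^2}.$$
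Here we used integrality, $m\le s$, and $s+s'\le n+1$. After $T$ deviations we obtain $1/n!\le\exp(-4T/(n+1)^2)$. ∎

The best previous lower bound was $\Omega(n^{3/2})$, from the singleton partition [6]. With other initial partitions we obtain longer sequences.

**Proposition 3.3.** *The dynamics may take $\Omega(n^2)$ steps in simple symmetric FHGs.*

*Proof.* Let $k\ge2$. Take disjoint sets $S_1,\dots,S_{k-1}$ of size $2k-1$ and sets $R_j$ of size $2j$ for $k<j\le2k$. Add an agent $x$ and agents $y_\ell,y'_\ell$ for $1\le\ell\le k^2$. Thus $n=\Theta(k^2)$. The only friendships are these:

- $x$ is a friend of the first $k$ members of each $S_t$, of $j+1$ members of each $R_j$, and of every $y_\ell$.
- $y_\ell$ is a friend of the first $t$ members of each $S_t$, and of $y'_\ell$.

Initially, the sets $S_t$ and $R_j$ are coalitions, with $x$ added to $R_{k+1}$. All other agents are alone. The utility of $x$ in $R_j$ is $\frac{j+1}{2j+1}$. It decreases in $j$ and lies strictly between $\frac12$ and $\frac{k+1}{2k+1}$.

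For each $\ell$ in turn, let $y_\ell$ join $S_1$, and perform the following steps for $t=1,\dots,k-1$.

1. Agent $x$ joins $S_t\cup\{y_\ell\}$ and obtains $\frac{k+1}{2k+1}$. Every member with positive utility is her friend.
2. Agent $y_\ell$ moves to $S_{t+1}$, or to $\{y'_\ell\}$ if $t=k-1$. She improves from $\frac{t+1}{2k+1}$ to $\frac{t+1}{2k}$.
3. Agent $x$, whose utility is now $\frac12$, visits $R_{2k},R_{2k-1},\dots,R_{k+1}$.

Except in step 1, all members of the joined coalition have utility $0$ and accept. There are at least $k^3(k-1)$ deviations. ∎

## 4 Games with Two Valuations

Other values of $\lambda$ handle other pairs of valuations. The next theorem restricts only the valuations between deviators and the agents they join. This generality is needed in Section 5.

**Theorem 4.1.** *Fix rationals $a<b$ with $2a<b$. In any symmetric FHG, consider a sequence of IS deviations in which each deviator values every member of the coalition she joins at $a$ or $b$. The sequence has length $O(n^3\log n)$.*

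*Proof.* Normalize with respect to $a,b$. The assumption $2a<b$ means $\mu<1$, so $\lambda<2$.

Call an agent *dormant* until her first deviation and *active* afterwards. If two agents share a coalition and one of them is active, a deviation brought them together, so their valuation is $a$ or $b$. By (2), an active agent $i\in C$ has cost $m/|C|$, where her *numerator* is
$$m=\lambda+|\{j\in C\setminus\{i\}:v(i,j)=a\}|\le n+1.$$
We need two facts.

**(A)** *If an active agent accepts someone she values at $a$, then $a\ge0$ and she values all other members of her coalition at $a$.* Indeed, suppose she values $f$ members at $b$. Her score is at most $0$, so $0\le f\le\mu<1$.

**(B)** *Let $q$ be the denominator of $\lambda$ and put $\delta=1/(qn(n+1))$. If an active agent lowers her cost from $m/s$ to $m'/s'>0$, then $m's/(ms')\le1-\delta$.* This holds because $qm's<qms'$ are positive integers not exceeding $1/\delta$.

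Assume that $b>0$, so that $\lambda>0$. The case $b\le0$ is proved in Appendix A. At each time, let $H$ join two agents if both are dormant or their valuation is $a$. Define $\Psi$ by (3), with the present $\lambda$ and $H$. Lemma 3.1 gives $P(H[C])/|C|!\le|C|+1\le 2^{|C|}$, and hence
$$\lambda^n/n!\le\Psi\le2^n.$$

Let $i$ deviate from $C$ to $D$. Put $s=|C|$ and $s'=|D|+1$, and let $m'$ be her new numerator. The graphs $H$ and $H'$ before and after the deviation differ only in edges at $i$.

The neighbors of $i$ in $H'[D\cup\{i\}]$ are the members she values at $a$. Any two of them are adjacent: either both are dormant, or (A) applies to one of them. By Lemma 3.1, the deviation multiplies $\Psi$ by at most
$$\frac{m'}{s'}\cdot\frac{s}{\deg_{H[C]}(i)+\lambda}.$$
If $i$ was active, this is at most $1-\delta$ by (B). If she was dormant, it is at most $2n/\lambda$, and this happens at most $n$ times. A sequence of length $T\ge n$ therefore satisfies
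$$\lambda^n/n!\le2^n(2n/\lambda)^n(1-\delta)^{T-n}.$$
Thus $T=O(n\log n/\delta)=O(n^3\log n)$. ∎

The factor $2$ is exact. Once $b\le2a$, an agent with a single friend also admits everybody, and this suffices for cycling.

**Theorem 4.2.** *If $a<b\le2a$, there is a symmetric FHG over $\{a,b\}$ with an infinite sequence of IS deviations from the singleton partition.*

For the rest of this section, assume $a<b\le2a$. Then $a>0$ and $\mu\ge1$. Call two agents *friends* if their valuation is $b$. An agent with $f$ friends in a coalition of size $s$ has score $(f-\mu)/s$. She always accepts a friend, and she accepts everybody if $f\le1$.

The game is built from *sites*. These are coalitions of *residents*, who stay in place once the site has formed. No two residents are friends, and each resident has at most one friend in the whole game. Residents therefore accept everybody. An agent is *parked* if she is the only non-resident in a site reserved for her.

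Let $p$ be a large integer, and define the *level* of an agent as $p$ times her score. For fixed $0\le\alpha<\beta$ and large $p$, there is a parking site with level in $(\alpha,\beta)$. To obtain it, choose integers $f,L$ with $\alpha<(f-\mu)/L<\beta$, and give the agent $f$ friends among $Lp-1$ residents.

The next lemma lets two friends trade levels while almost preserving their sum.

**Lemma 4.3.** *Let $\alpha,\beta,\alpha',\beta'>0$ satisfy $\alpha+\beta<\alpha'+\beta'$, and let $x,y$ be friends. For all large $p$, one can add sites with the following property. Whenever $x,y$ are parked at levels at most $\alpha,\beta$, respectively, they can use IS deviations to become parked at levels at most $\alpha',\beta'$.*

*Proof.* By symmetry, assume $\alpha'>\alpha$. Choose $\tau>0$ with $\alpha+\tau<\alpha'$ and $0<\beta-\tau<\beta'$. For a large integer $L$ and $k=\lceil\tau L\rceil$, there are integers $f,g$ with
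$$\alpha<\frac{f-\mu}L,\qquad\frac{f+k-\mu}L<\alpha',\qquad\beta<\frac{g-\mu}L,\qquad0<\frac{g-k-\mu}L<\beta'.$$
For $0\le t\le k$, put $s_t=Lp-2t$ and create a site $R_t$ with $s_t-1$ residents. Of these, $f+t$ are friends of $x$. If $t<k$, another $g-t-1$ are friends of $y$.

First $x$ and then $y$ enter $R_0$. Both improve if $p$ is large. When both are in $R_t$, let $x$ move to $R_{t+1}$. Her score rises from
$$\frac{f+t+1-\mu}{s_t+1}\quad\text{to}\quad\frac{f+t+1-\mu}{s_t-2}.$$
If $t+1<k$, let $y$ follow. Her score rises from
$$\frac{g-t-1-\mu}{s_t}\quad\text{to}\quad\frac{g-t-1-\mu}{s_t-1}.$$
All these moves are accepted.

At the end, $x$ is in $R_k$ and $y$ is in $R_{k-1}$. As $p\to\infty$, their levels tend to $(f+k-\mu)/L$ and $(g-k-\mu)/L$. Each now moves to a parking site of slightly higher level. ∎

It remains to construct a round of deviations that lowers the sum of the levels.

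*Proof of Theorem 4.2.* Put $r=\lceil2\mu\rceil$ and $h=\lfloor\mu\rfloor+1$. Create a main site $T$ with $p$ residents, and the following agents.

- There are $r+2$ *early* agents, each with one resident friend in $T$, and $r$ *late* agents, with none.
- Each early or late agent has two teams of $h$ *escorts*, one for entering $T$ and one for leaving it. The members of a team are friends of each other and of the escorted agent. Each escort also has $h$ resident friends in $T$.
- Early agents, late agents, and escorts are called *visitors*. Their number $J$ is independent of $p$. A *broker* is a friend of all visitors and never enters $T$.
- There are $p$ friendless agents $z_1,\dots,z_p$. Agent $z_k$ has a parking site in which her coalition has size $p+r+k+1$.

Apart from residents of the additional sites used below, there are no other friendships.

In an *escorted move*, the team enters $T$ one by one, the escorted agent enters or leaves, and the team leaves in reverse order. A *round* begins with only residents in $T$ and has five phases.

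1. The early agents enter by escorted moves.
2. Agents $z_1,\dots,z_p$ enter.
3. The early agents leave and the late agents enter, all by escorted moves.
4. Agents $z_p,\dots,z_1$ return to their parking sites.
5. The late agents leave by escorted moves.

*All entries are accepted.* Between escorted moves, no member of $T$ has more than one friend there. During an escorted move, only the team and the escorted agent can have more. They are pairwise friends and are the only entrants.

*The friendless agents improve.* They prefer larger coalitions. Agent $z_k$ enters $T$ at size $p+r+k+2$ and leaves it at size $p+r+k$, counting herself. Both moves are improvements.

*The visitors leave at a lower total level.* For a visitor $x$, let $\operatorname{in}(x)$ and $\operatorname{out}(x)$ be the limits, as $p\to\infty$, of her levels just after entering and just before leaving $T$. Both are positive, because she has at least $h>\mu$ friends present at these moments. Put
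$$\Delta=\sum_x\bigl(\operatorname{in}(x)-\operatorname{out}(x)\bigr).$$

During an escorted move, $T$ has size $\sigma p+O(1)$, where $\sigma=1$ in phases 1 and 5, and $\sigma=2$ in phase 3. Consider the entry of an agent with $f$ resident friends. Her own entry contributes $(f+h-\mu)/\sigma$ to $\Delta$. Each of her $h$ escorts has one more friend on leaving than on entering, and contributes $-1/\sigma$. The total is $(f-\mu)/\sigma$. Likewise, an escorted exit contributes $-(f-\mu)/\sigma$. Hence
$$\Delta=(r+2)(1-\mu)\left(1-\tfrac12\right)-r\mu\left(\tfrac12-1\right)=\frac{r+2-2\mu}2>0.$$

*The round can be repeated.* Choose $\varepsilon>0$ smaller than $\Delta/(3J)$ and than every $\operatorname{in}(x)$. Enumerate the visitors as $x_1,\dots,x_J$ and define
$$B_j=B_{j-1}+\operatorname{out}(x_j)-\operatorname{in}(x_j)+3\varepsilon,$$
with $B_0$ large enough that all $B_j$ are positive. Then $B_J<B_0$.

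Call a partition *ready* if all sites have formed and all non-residents are parked, each visitor $x$ at level at most $\operatorname{in}(x)-\varepsilon$ and the broker at level at most $B_0$. For large $p$, a round can be performed from any ready partition. Each visitor improves on entering $T$. She improves again on leaving for a parking site with level in $(\operatorname{out}(x)+\varepsilon/2,\operatorname{out}(x)+\varepsilon)$.

After the round, apply Lemma 4.3 to $x_j$ and the broker for $j=1,\dots,J$, with
$$(\alpha,\beta)=(\operatorname{out}(x_j)+\varepsilon,\,B_{j-1}),\qquad(\alpha',\beta')=(\operatorname{in}(x_j)-\varepsilon,\,B_j).$$
The resulting partition is ready. The same sites serve in every repetition, so the game is finite and the deviations continue forever.

Finally, a ready partition is reachable from the singleton partition. The residents of each site gather one at a time, and the other agents then park. These moves are accepted, and each is an improvement because all valuations are positive. ∎

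## 5 Games with General Valuations

A third valuation allows the dynamics to simulate computation.

A *NOR network* has a finite set $V$ of gates, where gate $g$ has inputs $I(g)\subseteq V$. A state assigns a bit to each gate. A gate is *excited* if its bit differs from the NOR of the bits of its inputs, and a step flips an excited gate. A network with an initial state is *sequential* if every reachable state has at most one excited gate. It *halts* if it reaches a state with none. The following lemma is proved in Appendix B.

**Lemma 5.1.** *For every language in PSPACE, an input can be transformed in polynomial time into a sequential NOR network that halts if and only if the input belongs to the language.*

**Lemma 5.2.** *Suppose that $W$ contains $a<b<c$, and that either (i) $a\ge0$, or (ii) $W$ also contains some $z<a$. Given a sequential NOR network, one can construct in polynomial time a symmetric FHG over $W$ and a partition $\pi_0$ from which the network is simulated by three IS deviations per step.*

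*In case (i), no other IS deviation is ever available. If $a>0$, then $\pi_0$ is reachable from the singleton partition.*

*Proof.* Normalize with respect to $a,b$. The valuations $a,b,c$ become weights $0,1,1+\gamma$ for some $\gamma>0$. Put $\varphi=\gamma/(2+2\gamma)$, so that $\gamma(1-\varphi)>\varphi$. Let $m=3|V|$ and $M=Lm$, where $L$ is a sufficiently large constant. The implicit constants below do not depend on $L$.

**Agents.** Each gate $g$ has three *movers* and two sites $A_g,B_g$. There is also a common site $Z$. Each mover is assigned two sites:

- the *reader* is assigned $Z$ and $A_g$;
- the *relay* is assigned $A_g$ and $B_g$;
- the *writer* is assigned $B_g$ and $Z$.

The reader of $g$ has weight $1+\gamma$ with the writers of the gates in $I(g)$. All other pairs of movers have weight $1$.

The sites $A_g$, $B_g$, and $Z$ have $M^3$, $M^4$, and $Q$ residents, respectively, where $Q=M^5+O(M^3)$ is chosen below. Of these, $\lfloor\varphi M^3\rfloor$, $\lfloor\varphi M^4\rfloor$, and $\lfloor\varphi M^5\rfloor$ are *fillers*. The others are *guards*.

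Guards of the same site have mutual weight $1$. A mover has weight $1$ or $1+\gamma$ with each guard of her two sites. All remaining weights are $0$, except that in case (ii) fillers of the same site have mutual valuation $z$, a negative weight.

**Costs.** Consider a mover in one of her sites. Suppose it has $p$ residents, including $F$ fillers, and contains $k$ movers, including her. If she has weight $1+\gamma$ with $s$ guards and with $j$ of these movers, then by (2) her cost is
$$\frac{K-\gamma j}{p+k},\qquad\text{where }K=\lambda+F-\gamma s.$$
Outside $Z$ we have $j=0$.

We may choose $s$ separately for every mover and site. The available values of $K$ form a progression with difference $\gamma$. It starts at $\lambda+F$ and, since $\gamma(1-\varphi)>\varphi$, extends below $0$. Hence all the following choices are possible. We make the same choices for every gate.

*Reader.* At $A_g$, choose $K_1\in[\gamma,2\gamma)$ and put $x=K_1/M^3$. Her cost there is $x+O(M^{-6})$, with or without the relay. At $Z$, choose $K_2\in[xM^5,xM^5+\gamma)$ and then set
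$$Q=\lfloor(K_2-\gamma/2)/x\rfloor=M^5+O(M^3).$$
This is not circular, because the number of fillers does not depend on $Q$. Her cost at $Z$ is
$$\frac{K_2-\gamma j}{Q+k}=x+\frac{\gamma/2-\gamma j+O(m/M^3)}{Q+k}.$$
It exceeds $x$ by $\Omega(M^{-5})$ if $j=0$, and is below $x$ by $\Omega(M^{-5})$ if $j\ge1$. It is positive because $K_2\ge\gamma M^2>\gamma m$.

*Relay.* At $A_g$, choose $K_3=\varphi M^3/2+O(1)$. Her costs without and with the reader are $K_3/(M^3+1)$ and $K_3/(M^3+2)$. They differ by $\Theta(M^{-3})$. Let $y$ be their midpoint. At $B_g$, choose $K_4=yM^4+O(1)$. Her cost there is $y+O(M^{-4})$, with or without the writer, so it lies strictly between her two costs at $A_g$.

*Writer.* At $B_g$, use $K_4$ again. Her costs without and with the relay differ by $\Theta(M^{-4})$. Let $y'$ be their midpoint. At $Z$, choose $K_5=y'Q+O(1)$. Her cost there is always $y'+O(m/M^5)$. For large $L$, it lies strictly between her two costs at $B_g$.

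Thus, while all movers are in assigned sites, each strictly prefers one of her two sites:

- the reader of $g$ prefers $Z$ if and only if the writer of some input of $g$ is in $Z$;
- the relay prefers $A_g$ if and only if the reader is in $A_g$;
- the writer prefers $B_g$ if and only if the relay is in $B_g$.

**Consent.** Movers have positive cost, and hence score below $1$, so they accept one another. Fillers accept all movers: their score is $-\mu/|C|\le0$ in case (i), and is negative for large $M$ in case (ii). Guards have score $1-\varphi+o(1)\in(0,1)$. Among outsiders, they therefore accept exactly the movers assigned to their site.

It follows that a mover can always enter her other site, and nobody can enter a site to which she is not assigned. In case (i), all utilities are non-negative, so nobody gains by leaving to be alone.

**Simulation.** Encode bit $1$ at gate $g$ by placing its reader and relay in $A_g$ and its writer in $Z$. Encode bit $0$ by placing its reader in $Z$ and its relay and writer in $B_g$. Let $\pi_0$ encode the initial state.

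In an encoded state, all relays and writers are in their preferred sites. A reader prefers her other site exactly when her gate is excited, and there is at most one such gate. After its reader moves, only its relay wants to switch. After the relay moves, only its writer does. The writer's move produces the encoding of the next state.

Finally, let $a>0$, and use the construction of case (i). Starting from singletons, build each site by adding its fillers, then its guards, and then its movers. Fillers accept everybody. Guards and movers have score below $1$ and weight at least $1$ with all later entrants. Every entrant improves because all valuations are positive. ∎

**Theorem 5.3.** *If $W$ has at least three non-negative elements, then ∃-IS-Sequence and ∀-IS-Sequence are PSPACE-complete for symmetric FHGs over $W$. Hardness holds even if every reachable partition admits at most one IS deviation.*

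*Proof.* A path to stability, or a path that repeats a partition, can be guessed step by step in polynomial space. Both problems are therefore in PSPACE, since NPSPACE equals PSPACE [10] and PSPACE is closed under complement.

For hardness, combine Lemma 5.1 with case (i) of Lemma 5.2. The resulting instance has a unique maximal sequence of IS deviations, which is finite exactly when the network halts. ∎

We can now prove the classification. Put $W^\circ=W\setminus\{\min W\}$ if $\min W<0$, and $W^\circ=W$ otherwise.

**Theorem 5.4.** *The following statements hold for every finite non-empty set $W$ of rationals.*

1. *The dynamics converges from every partition in every symmetric FHG over $W$ if and only if $W^\circ$ is sparse.*
2. *The dynamics converges from the singleton partition in every symmetric FHG over $W$ if and only if $W\cap(0,\infty)$ is sparse.*
3. *If $W\cap[0,\infty)$ is sparse, then every partition of a symmetric FHG over $W$ has a path to stability, which can be computed in polynomial time.*

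*In all three positive statements, the number of deviations is $O(n^3\log n)$.*

*Proof.* Every sparse set is contained in a set $\{a,b\}$ with $a<b$ and $2a<b$. By Theorem 4.1, the positive statements follow if all valuations between deviators and the agents they join lie in the stated sparse set.

For (1), this is immediate if $\min W\ge0$. If $z=\min W<0$, every member of a coalition $D$ has utility at least $z(|D|-1)/|D|>z$. She therefore rejects every agent she values at $z$.

For (2), we show by induction that all valuations within coalitions are positive. Members of a coalition of size at least two then have positive utility, so they accept only positively valued agents. A deviator has non-negative utility, so she joins a singleton only if their valuation is positive.

For (3), let an agent with negative utility leave to be alone whenever such an agent exists. Otherwise, perform any IS deviation. All utilities are then non-negative, so only non-negatively valued agents are accepted.

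For the converses, observe that a single NOR gate that is its own input is sequential and never halts.

Suppose that $W^\circ$ is not sparse. If it has two elements, they satisfy $a<b\le2a$, and Theorem 4.2 applies. Otherwise, $W$ has three non-negative elements or at least four elements. Applying Lemma 5.2 to the one-gate network gives an infinite sequence.

Suppose that $W\cap(0,\infty)$ is not sparse. Again, Theorem 4.2 applies if it has two elements. Otherwise, Lemma 5.2 applies with $a>0$. In both cases, there is an infinite sequence from the singleton partition. ∎

## 6 Conclusion

In simple symmetric FHGs, consent suffices for polynomial convergence, whatever the initial partition and the order of deviations. More generally, a fixed valuation set either forces convergence within $O(n^3\log n)$ steps or admits a cycle, and Theorem 5.4 says which. Table 1 gives examples.

| Valuation set | Any initial partition | Singleton partition | Decision problems |
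|---|:-:|:-:|---|
| $\{0,1\}$, $\{-1,0,1\}$, $\{1,3\}$ | ✓ | ✓ | both always yes |
| $\{-2,-1,0,1\}$ | ∘ | ✓ | ∃ always yes |
| $\{0,1,3\}$ | ∘ | ✓ | both PSPACE-complete |
| $\{0,1,2\}$ | ∘ | ∘ | both PSPACE-complete |
| $\{1,2\}$ | ∘ | ∘ | open |

*Table 1. The symbol ✓ denotes guaranteed convergence in $O(n^3\log n)$ steps, and ∘ denotes possible cycling. The last column refers to arbitrary initial partitions.*

Two questions remain. The worst-case convergence time in simple symmetric FHGs lies between $\Omega(n^2)$ and $O(n^3\log n)$, and we do not know its order. Also, our complexity results do not cover every valuation set that admits cycles. In particular, we do not know whether games over $\{1,2\}$ always have a path to stability.

## Appendix: Omitted Proofs

### A Games with Two Valuations

*Proof of Theorem 4.1 for $b\le0$.* Now $a<0$. By (A), an active agent never accepts someone she values at $a$. Her numerator therefore cannot increase while she stays in a coalition.

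Fix an agent $i$. For her $t$-th deviation, let $s_t$ and $s'_t$ be the sizes of her old and new coalitions, and let $m_t$ be her numerator just afterwards. For $t\ge2$,
$$m_t/s'_t<m_{t-1}/s_t.\tag{4}$$
In particular, $m_{t-1}\le0$ implies $m_t<0$.

Call a deviation with $t\ge2$ *positive* if $m_t>0$, and *negative* if $m_{t-1}<0$. The deviations of each kind are consecutive among those of $i$, and at most three of her deviations are of neither kind.

For a positive deviation, (B) and the monotonicity of the numerator give
$$\frac{s'_t}{s_t}\ge\frac1{1-\delta}\cdot\frac{m_t}{m_{t-1}}.$$
Positive numerators lie in $[1/q,n+1]$. If $i$ makes $k_i$ positive deviations, the product of their ratios $s'_t/s_t$ is therefore at least $(1-\delta)^{-k_i}/(q(n+1))$.

Throughout the stay preceding a negative deviation, $i$ has negative cost, and hence utility above $b$. Nobody joins her during that stay, so $s_t\le s'_{t-1}$. The product of $s'_t/s_t$ over her negative deviations thus telescopes to at least $1/n$. Moreover, (4) gives $m_t/s'_t<m_{t-1}/s'_{t-1}$. Her cost takes at most $n^2$ values, so she makes at most $n^2$ negative deviations.

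Each of her remaining deviations has $s'_t/s_t\ge1/n$.

A deviation multiplies $\prod_{C\in\pi}|C|!$ by exactly $s'_t/s_t$, and this product always lies in $[1,n!]$. Multiplying over all agents gives
$$n!\ge(1-\delta)^{-\sum_i k_i}\bigl(q(n+1)n^4\bigr)^{-n}.$$
Hence $\sum_i k_i=O(n^3\log n)$. There are at most $n^3+3n$ other deviations. ∎

### B Games with General Valuations

*Proof of Lemma 5.1.* Take a deterministic machine for the language with a binary tape of polynomial length. We may assume that its head moves at every step and stays on the tape, and that the machine loops instead of rejecting.

**From the machine to rules.** A *rule* flips one bit when a conjunction of conditions of the form $x=\beta$ holds. The conjunction includes a condition on the flipped bit.

Use a tape bit $T_i$ for each cell $i$ and a head bit $H_{q,i}$ for each state $q$ and cell $i$. Use also a flag $F_\tau$ for each transition $\tau\colon(q,i,\sigma)\mapsto(q',i',\sigma')$. A configuration is encoded by its tape, one head bit equal to $1$, and all flags equal to $0$. Transition $\tau$ is executed by the following rules:

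1. Set $F_\tau$.
2. Clear $H_{q,i}$.
3. Flip $T_i$. This rule is omitted if $\sigma=\sigma'$.
4. Set $H_{q',i'}$.
5. Clear $F_\tau$.

The condition of each rule prescribes the values that all head bits, all flags, and $T_i$ have just before that rule in this sequence. These conditions are mutually exclusive. Hence at most one rule applies at any time, and the rules stop exactly when the machine halts.

**From rules to gates.** Create gates $[x=0]$ and $[x=1]$ for every bit $x$, and a gate $e_\rho$ for every rule $\rho$.

- The inputs of $[x=\beta]$ are $[x=1-\beta]$ and the gates of all rules that flip $x$ from $\beta$.
- The inputs of $e_\rho$ are all other rule gates and, for each condition $x=\beta$ of $\rho$, the gate $[x=1-\beta]$.

In a *resting state*, all rule gates are $0$ and each gate $[x=\beta]$ holds the truth value of its label. The network starts in the resting state of the initial configuration.

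In a resting state, the only excited gate is that of the applicable rule, if there is one. Suppose that this rule $\rho$ flips $x$ from $\beta$. Then $e_\rho$ rises, $[x=\beta]$ falls, $[x=1-\beta]$ rises, and $e_\rho$ falls, in this order.

Each of these gates is the only excited one at its turn. Indeed, while $e_\rho$ is $1$, it holds all other rule gates at $0$, and the inputs of the gates of other bits do not change. After the four flips, the network is in the next resting state. It is therefore sequential, and it halts exactly when the machine does. ∎
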